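\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{On Ricci pinching and parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Ricci pinching theorem for metrics with parallel spinors. A noncollapsed spin $n$-manifold with bounded Ricci curvature, an $L^{n/2}$-curvature bound, almost nonnegative scalar curvature and a small Dirac eigenvalue is biLipschitz close to a metric with a parallel spinor. This answers two questions of Kapovitch and Lott. If the scalar curvature is nonnegative then the metric itself has a parallel spinor. The latter result comes from a sharp inequality between the Dirac and Hodge spectra, and also holds for degenerations to arbitrary orbifolds and conifolds.
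\end{abstract}

\maketitle

\section{Introduction}

A closed manifold of diameter at most one and volume at least $v$ carries a flat metric, provided that its sectional curvatures are small in terms of $v$ and the dimension \cite{Gr78}. The Ricci pinching problem asks for the same statement with Ricci curvature in place of sectional curvature. The difficulty is that almost Ricci-flat metrics can develop singularities. The natural candidate for a Ricci-flat metric then lives on the wrong space.

Kapovitch and Lott \cite{KL19} solved the problem for spin $4$-manifolds with nonzero $\hat A$-genus. At the end of \cite[Section 2]{KL19} they ask whether this extends to all dimensions, given an $L^{n/2}$-curvature bound, and whether the Ricci-flat metric can be found biLipschitz close to the given one. We answer both questions affirmatively. We also show that no perturbation is needed when the scalar curvature is nonnegative. This bears on the open question of whether every closed Ricci-flat manifold has special holonomy, since it excludes a large class of gluing constructions of counterexamples.

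\subsection{Statement of results}

Let $S$ be the scalar curvature. We consider closed connected Riemannian $n$-manifolds satisfying
\begin{equation}\label{class}
\vol(M)\ge v,\qquad \diam(M)\le 1,\qquad \int_M|\Rm|^{n/2}\le\Lambda .
\end{equation}
If $n=4$ and the Ricci curvature is bounded then the last condition follows from the first two \cite[Theorem 1.13]{CN15}.

\begin{thm}\label{main}
For all $n\ge4$, $v,\delta>0$ and $\Lambda,\Upsilon<\infty$, there is an $\eps>0$ such that the following holds. Let $(M,g)$ be a spin manifold satisfying \eqref{class} and $\Ric\le\Upsilon g$, whose Dirac operator has an eigenvalue in $[-\eps,\eps]$.
\begin{enumerate}
\item If $S\ge-\eps$ then $M$ has a metric $h$ with a nonzero parallel spinor field, such that $e^{-\delta}g\le h\le e^{\delta}g$.
\item If $S\ge0$ then $g$ has a nonzero parallel spinor field.
\end{enumerate}
\end{thm}

A metric with a nonzero parallel spinor field is Ricci-flat and has special holonomy. Let $\alpha(M)\in KO_n$ be the index of the Clifford-linear Dirac operator. It is nonzero if $\hat A(M)\ne0$.

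\begin{cor}\label{index}
In Theorem \ref{main}, the eigenvalue hypothesis can be replaced by $\alpha(M)\ne0$.
\end{cor}

The next result has no spin hypothesis.

\begin{thm}\label{dich}
For all $n\ge4$, $v>0$ and $\Lambda<\infty$, there is an $\eps>0$ such that every $(M,g)$ satisfying \eqref{class} and $|\Ric|\le\eps$ has one of the following properties.
\begin{enumerate}
\item $M$ admits a Ricci-flat metric.
\item $\pi_1(M)$ is finite, and the universal cover $\tilde M$ either is not spin or has $\alpha(\tilde M)=0$.
\end{enumerate}
\end{thm}

If $n\ge5$ then in the second case $\tilde M$ admits positive scalar curvature \cite{GL80,St92}. Thus, under \eqref{class}, Ricci pinching holds for every manifold of dimension at least five that has no finite cover with positive scalar curvature.

Theorem \ref{main}(2) comes from an inequality that needs no bound on Ricci curvature, volume or diameter.

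\begin{thm}\label{gap}
Let $M$ be a closed spin manifold with $S\ge0$. Let $\lambda$ be the smallest positive eigenvalue of the Hodge Laplacian on forms of all degrees. Then every nonzero eigenvalue $\mu$ of the Dirac operator satisfies $\mu^2\ge\lambda/4$.
\end{thm}

Equality holds for the product of a circle, with its bounding spin structure, and a small flat torus with its trivial spin structure.

The same method applies to singularities that the $L^{n/2}$-bound excludes. By a \emph{conifold} we mean a compact space that is a Riemannian manifold away from finitely many points, each having a punctured neighborhood diffeomorphic to some $(0,1)\times N$, with $N$ closed, on which the metric is uniformly equivalent to $dr^2+r^2g_N$.

\begin{thm}\label{rigid}
Let $(M_i,g_i)$ be closed connected spin $n$-manifolds with $S\ge0$ and uniformly bounded Ricci curvature. Suppose that they converge in the Gromov--Hausdorff topology to a compact $n$-dimensional space $X$ that is a Riemannian orbifold or a conifold. If their Dirac operators have eigenvalues tending to zero, then $g_i$ has a nonzero parallel spinor field for all large $i$.
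\end{thm}

The singular set of the orbifold need not be finite, and nothing is assumed about the bubbles. The eigenvalue hypothesis holds if the regular part $X_{reg}$ has a nonzero parallel spinor field for the spin structures induced from the $M_i$, as one sees by cutting off near the singular set. So one cannot obtain Ricci-flat metrics of generic holonomy by small spin-compatible desingularizations of a $G_2$-orbifold or a Calabi--Yau conifold.

Lastly, the exponent $n/2$ in Theorem \ref{main}(1) cannot be lowered in dimension six.

\begin{thm}\label{example}
There are a closed simply connected spin $6$-manifold $M$, a number $v>0$ and metrics $g_i$ on $M$ such that
\begin{enumerate}
\item $\vol(g_i)\ge v$, $\diam(g_i)\le1$, $|\Ric_{g_i}|\to0$ uniformly, and $\int|\Rm_{g_i}|^p$ is bounded for each $p<3$,
\item the Dirac operators have eigenvalues tending to zero,
\item no metric on $M$ has a nonzero parallel spinor field, and
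\item for large $i$, the $g_i$ stay a definite Gromov--Hausdorff distance from all Ricci-flat metrics on $M$.
\end{enumerate}
\end{thm}

\subsection{Outline of the proof of Theorem \ref{main}}

A sequence of counterexamples to part (1) degenerates to a tree of orbifolds. As in \cite{KL19}, the eigenspinors give parallel spinors on the root, and these propagate to the bubbles. In dimension four one can finish using the classification of hyperK\"ahler ALE spaces. We do not classify the bubbles. We show instead that the parallel spinors reduce all of the structure groups, compatibly, to a group with identity component $SU(n/2)$ or $\Spin(7)$. We then glue in the bubbles one at a time, in order of decreasing size, and remove the torsion after each step. The estimates involve only an $L^2$-norm and local H\"older norms. Hence they are uniform in the relative sizes of the bubbles, and this gives the biLipschitz bound.

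For part (2), we view the square of an eigenspinor as a differential form. If $S\ge0$ and the eigenvalue is nonzero, then a definite fraction of this form is orthogonal to the harmonic forms. On the other hand, the squares converge to a parallel form on the limit, and this form can be approximated by closed forms, and by coclosed forms, on the manifolds in the sequence.

\subsection{Related results}

Lott proved a version of Corollary \ref{index} under a two-sided sectional curvature bound \cite{Lo00}. Ammann and Sprouse studied small Dirac eigenvalues under such a bound \cite{AS07}. Subsections \ref{s:root}--\ref{s:bubbles} follow \cite{KL19}, where it is observed that this part of the argument works in all dimensions. The suggestion to finish by gluing is also made there. Our perturbation argument adapts Joyce's method for $\Spin(7)$-structures \cite[Section 13.6]{Jo00} and Donaldson's use of triples of $2$-forms \cite{Do06}. Bando glued hyperK\"ahler ALE $4$-orbifolds in \cite{Ba90}.

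Near a fixed smooth metric with a parallel spinor, rigidity results like Theorem \ref{rigid} are due to Wang \cite{Wa91}, Dai--Wang--Wei \cite{DWW05} and Ammann--Kr\"oncke--Weiss--Witt \cite{AKWW19}. The proofs in the last two papers use the deformation theory of special holonomy metrics, which Theorem \ref{gap} avoids. The identification of spinor bilinears with forms is classical, but we have not found Theorem \ref{gap} in the literature.

Obstructions to desingularizing Einstein $4$-orbifolds were found by Biquard \cite{Bi13}, Brendle--Kapouleas \cite{BK17} and Ozuch \cite{Oz22}. Approximately Ricci-flat metrics on non-K\"ahler conifold transitions, built differently from those of Theorem \ref{example}, appear in \cite{CPY24}.

\begin{rmk}
We do not solve the pinching problem in general. The $4$-manifolds considered in \cite{BK17} fall under the second case of Theorem \ref{dich}, and we do not know whether they admit Ricci-flat metrics.
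\end{rmk}

\subsection{Structure of the paper}

Section \ref{sec2} contains the proof of Theorem \ref{main}(1), and Section \ref{sec3} deduces Corollary \ref{index} and Theorem \ref{dich}. Section \ref{sec4} treats nonnegative scalar curvature. The example is constructed in Section \ref{sec5}.

\section{Proof of Theorem \ref{main}(1)}\label{sec2}

Suppose that the statement is false. Then we can find spin manifolds $(M_i,g_i)$ satisfying \eqref{class} such that
\begin{itemize}
\item $\Ric\le\Upsilon g_i$ and $S\ge-\frac1i$,
\item the Dirac operator has an eigenvalue in $[-\frac1i,\frac1i]$, but
\item no metric between $e^{-\delta}g_i$ and $e^{\delta}g_i$ has a nonzero parallel spinor field.
\end{itemize}
The first condition bounds the Ricci curvature on both sides. We pass to subsequences freely. We write $g_0$ for the Euclidean metric.

\subsection{Parallel spinors on the limit}\label{s:root}

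By \cite[Theorem 2.6]{An90}, we can assume that the $M_i$ converge to a compact orbifold $X$ with finitely many singular points. The sets in an exhaustion of $X_{reg}$ embed in the $M_i$, and the pulled-back metrics converge in $C^{1,\alpha}$ and weakly in $W^{2,p}$, for all $\alpha<1$ and $p<\infty$. The volumes converge too. We can assume that the induced spin structures agree.

Let $\phi_i$ be an eigenspinor for the small eigenvalue, with $\|\phi_i\|_2=1$. By the Lichnerowicz formula, $\|\nabla\phi_i\|_2^2\le\frac1{i^2}+\frac1{4i}$. The Sobolev constants are uniformly bounded, so $|\phi_i|$ is bounded in $L^{2n/(n-2)}$. Therefore no $L^2$-mass is lost at the singular points. We obtain a limit $\psi$ on $X_{reg}$ with $\|\psi\|_2=1$ and $\nabla\psi=0$.

The connection is locally $W^{1,p}$-regular, so $\psi$ is locally $W^{2,p}$-regular. The curvature annihilates $\psi$, which implies that $\Ric=0$ almost everywhere. Elliptic regularity in harmonic coordinates, and the removable singularity theorem \cite[Section 5]{BKN89}, show that $X$ is a smooth Ricci-flat orbifold.

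The punctured ball in an orbifold chart is simply connected. Hence the spin structure gives a lift of the local group to $\Spin(n)$, and parallel spinor fields extend over the center. Let $\mathcal P\ne0$ be the space of parallel spinor fields on $X$.

\subsection{Bubble tree}\label{s:tree}

The following statement collects results from \cite{AC91,Ba90}. The decay rate is from \cite[Theorem 1.5]{BKN89}, and the last assertion is the neck theorem of \cite{AC91}.

\begin{prop}\label{tree}
After passing to a subsequence, there are a finite rooted tree, and for each vertex $a$ a connected orbifold $(Y_a,g_a)$ with finitely many singular points and a scale $t_a=t_{a,i}>0$, with the following properties.
\begin{enumerate}
\item At the root $o$, we have $Y_o=X$ and $t_o=1$.
\item If $a\ne o$ then $Y_a$ is complete and Ricci-flat, with one end. The end has a chart $y\in(\R^n-B)/\Gamma_a$, where $B$ is a ball and $\Gamma_a\subset O(n)$ is a nontrivial finite group acting freely on the sphere, in which $\partial^k(g_a-g_0)=O(|y|^{1-n-k})$ for all $k$.
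\item The children $a$ of a vertex $u$ correspond bijectively to the singular points $p_a$ of $Y_u$. The local group at $p_a$ is $\Gamma_a$, and $t_a/t_u\to0$.
\item On compact subsets of the regular part of $Y_a$, the metrics $t_a^{-2}g_i$ converge to $g_a$ in $C^{1,\alpha}$. If these subsets are large enough, then the rest of $M_i$ consists of one neck for each $a\neq o$. For large $i$, every dyadic annulus in this neck is, after rescaling, as $C^{1,\alpha}$-close as we please to a flat annulus in $\R^n/\Gamma_a$.
\end{enumerate}
\end{prop}

Let $a$ be a child of $u$. Choose an orbifold chart $x$ at $p_a$ in which $g_u=g_0$ at the origin. Put $\rho_a=\sqrt{t_at_u}$, and glue $Y_a$ to $Y_u$ by the identification
\[
\xi=t_ux=t_ay,\qquad \rho_a\le|\xi|\le2\rho_a .
\]
On this annulus both $t_u^2g_u$ and $t_a^2g_a$ equal $|d\xi|^2+o(1)$. We interpolate between them with a cutoff function of $|\xi|/\rho_a$. Doing this for all $a$ gives a closed Riemannian manifold $(M_i',g_i')$.

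\begin{lem}\label{model}
After rotating the charts $y$ and passing to a subsequence, there are diffeomorphisms $F_i:M_i'\to M_i$ with $\sup|F_i^*g_i-g_i'|_{g_i'}\to0$. They agree with the given embeddings on compact subsets of the regular parts.
\end{lem}

\begin{proof}
Cover a neck by overlapping dyadic annuli, with charts as in Proposition \ref{tree}(4). Each transition map lifts to an almost isometry between Euclidean annuli. On the scale of the annuli, it is $C^1$-close to an isometry that normalizes $\Gamma_a$. This isometry is linear, since $\Gamma_a$ fixes only the origin.

Start with the chart $t_ux$ and go down the neck. Compose each chart with an orthogonal map so that the transition from the preceding chart is close to the identity, and interpolate on the overlap. Each interpolation involves only two adjacent charts, so the errors do not accumulate. We end with the chart $t_aO_iy$, for some $O_i$ in the normalizer of $\Gamma_a$. We can assume that $O_i\to O$, and we replace $y$ by $Oy$. For large $i$ the map $O_iO^{-1}$ centralizes $\Gamma_a$, and one more interpolation removes it. Finally, let the compact subsets in Proposition \ref{tree}(4) increase slowly with $i$.
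\end{proof}

The $M_i'$ are identified with each other by stretching the necks. We can assume that they all inherit the same spin structure. Then each $Y_a$ is a spin orbifold. The lifts of $\Gamma_a$ to $\Spin(n)$ determined at $p_a$ and at the end of $Y_a$ coincide.

\subsection{Parallel spinors on the bubbles}\label{s:bubbles}

The next lemma is Witten's argument, in the form used in \cite{Na90,KL19}.

\begin{lem}\label{witten}
If $a\ne o$ and $\psi_0$ is a spinor fixed by $\Gamma_a$, then $Y_a$ has a parallel spinor field that tends to $\psi_0$ at infinity.
\end{lem}

\begin{proof}
Orthonormalize the coordinate frame equivariantly, and let $\eta$ be a spinor field that equals $\psi_0$ in this frame near infinity. Then $\nabla\eta=O(|y|^{-n})$. Let $\mathcal H$ be the completion of the compactly supported spinor fields in the norm $\|\nabla\zeta\|_2$. By Hardy's inequality, $\zeta/|y|$ is square-integrable on the end for $\zeta\in\mathcal H$.

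As $S=0$, the Dirac operator $D:\mathcal H\to L^2$ is an isometric embedding. It is onto, because an $L^2$-harmonic spinor field is parallel and hence zero. Choose $\zeta\in\mathcal H$ so that $\psi=\eta+\zeta$ is harmonic. The form $\int\langle\nabla\cdot,\nabla\cdot\rangle-\langle D\cdot,D\cdot\rangle$ vanishes if either argument lies in $\mathcal H$. Its value on $(\eta,\eta)$ is the limit of boundary terms of size $O(r^{n-1}r^{-n})$, and so is zero. Thus $\nabla\psi=0$. It follows that $\psi$ has a limit at infinity, which must be $\psi_0$.
\end{proof}

A parallel spinor field on $Y_u$ has a $\Gamma_a$-invariant value at $p_a$. Hence every element of $\mathcal P$ propagates through the tree. Use a spin frame at a point of $X$ to identify $\mathcal P$ with a subspace of the spinor module. Its pointwise stabilizer in $\Spin(n)$ does not contain $-1$, so it maps isomorphically to a compact group $H\subset SO(n)$. We obtain a torsion-free $H$-structure on each $Y_a$.

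These structures are \emph{compatible}, in the following sense. For each child $a$ of each vertex $u$, the value at $p_a$ of the structure on $Y_u$, in the chart $x$, equals the limit at infinity of the structure on $Y_a$, in the chart $y$.

\subsection{The structure group}\label{s:group}

We write $(J,\omega,\Omega)$ for an $SU(m)$-structure, and $\omega_0$ for the standard K\"ahler form.

\begin{lem}\label{charts}
Let $n=2m\ge6$. Suppose that $\Gamma_a$ normalizes $SU(m)$.
\begin{enumerate}
\item If $\R^n-B$ carries a $g_a$-parallel $SU(m)$-structure that tends to the standard one at infinity, then there is an equivariant change of coordinates, with Jacobian tending to the identity, after which $J$ and $\Omega$ are standard and $\partial^k(\omega-\omega_0)=O(|y|^{2-n-k})$.
\item If the chart at $p_a$ carries a parallel $SU(m)$-structure that is standard at the origin, then $J$ and $\Omega$ can be made standard by an equivariant change of coordinates whose Jacobian at the origin is the identity.
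\end{enumerate}
\end{lem}

\begin{proof}
(1) By \cite[Lemma 2.3]{HL16}, whose proof takes place on the end, there are holomorphic coordinates near infinity in which $g_a-g_0=O(r^{-\sigma})$ and $\partial g_a=O(r^{-\sigma-1})$, for some $\sigma>m-1$. Holomorphic coordinates are harmonic, so $\Ric=0$ gives the corresponding decay of all derivatives. Both coordinate frames are asymptotically parallel. Hence the Jacobian has a limit, which we can take to be the identity.

By the theorems of Hartogs and Liouville, $\Omega$ has constant coefficients and $\Gamma_a$ acts by real affine maps. After a translation the action is linear. Put $\gamma=\omega-\omega_0$. Since $\omega^m=\omega_0^m$, the Euclidean trace $\tr\gamma$ is of second order in $\gamma$. Since $\gamma$ is closed,
\[
\sum_l\partial_l\partial_{\bar l}\gamma_{j\bar k}=\partial_j\partial_{\bar k}\sum_l\gamma_{l\bar l}=O(r^{-2\sigma-2}).
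\]
As $2\sigma+2>n$ and $\gamma\to0$, the maximum principle gives $\gamma=O(r^{2-n})$. Interior estimates handle the derivatives.

(2) Averaging gives equivariant holomorphic coordinates $z$. Write $\Omega=f\,dz^1\wedge\dots\wedge dz^m$, with $f(0)=1$. The coordinates
\[
z\cdot\Bigl(m\int_0^1f(sz)s^{m-1}\,ds\Bigr)^{1/m}
\]
have the required properties.
\end{proof}

\begin{lem}\label{group}
If the tree has more than one vertex, then $n$ is even and the identity component $G$ of $H$ is $SU(n/2)$ or, with $n=8$, $\Spin(7)$.
\end{lem}

\begin{proof}
The orbifold at a leaf is a manifold. It is not flat, as its group at infinity is nontrivial. It has finite fundamental group \cite{An90b}, and its universal cover $Y$ is again ALE. Let $\Gamma$ be the group at infinity of $Y$. By volume comparison $\Gamma$ is nontrivial. It preserves orientation and acts freely on $S^{n-1}$, so $n=2m$ is even.

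The manifold $Y$ is irreducible. Otherwise both factors would be noncompact, and the decay of curvature would make both flat. By \cite{Wa89}, its holonomy group is $SU(m)$, $\Spin(7)$, or $Sp(m/2)$ with $m\ge4$.

We exclude the last case as in \cite[Theorem 8.2.4]{Jo00}. By Lemma \ref{charts} and Hartogs' theorem, the Remmert reduction of $Y$ is $\C^m/\Gamma$. So $Y$ is a crepant resolution of $\C^m/\Gamma$. The holomorphic symplectic form has constant coefficients at infinity, and $\Gamma$ preserves it. Thus the eigenvalues of each nontrivial element occur in inverse pairs, and none equals one. Its age is therefore $m/2>1$. By the Reid--Tai criterion the singularity is terminal. A terminal quotient singularity has no crepant resolution, which is a contradiction.

The group $G$ contains the holonomy group of $Y$ and fixes a nonzero spinor. If $m=2$ then $G=SU(2)$. If $m=4$ then $\mathcal P$ contains a nonzero real chiral spinor. So $SU(4)\subset G\subset\Spin(7)$, and $G$ is one of these two groups.

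Otherwise, identify the spinor module with $\Lambda^*\C^m$. A nonzero $SU(m)$-invariant spinor is a sum $\psi=\psi_0+\psi_m$, with $\psi_k\in\Lambda^k$. We have $\mathfrak{so}(2m)=\mathfrak{su}(m)\oplus\R\omega_0\oplus\{\beta+\bar\beta:\beta\in\Lambda^{2,0}\}$. The element $\omega_0$ multiplies $\psi_0$ and $\psi_m$ by nonzero scalars. The last summand sends $\psi_0$ into $\Lambda^2$ and $\psi_m$ into $\Lambda^{m-2}$, injectively when these spinors are nonzero. The degrees $0,2,m-2,m$ are distinct. Hence the annihilator of $\psi$ is $\mathfrak{su}(m)$.
\end{proof}

\subsection{Removing the torsion}\label{s:perturb}

In this subsection and the next, $H$ is any compact subgroup of $O(n)$ whose identity component $G$ is as in Lemma \ref{group}. We distinguish two cases.
\begin{enumerate}
\item[(A)] $G=SU(2)$ or $G=\Spin(7)$. A $G$-structure is given by a form $\Phi$ of degree $n/2$, namely an $\R^3$-valued hyperK\"ahler triple or a Cayley form.
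\item[(B)] $G=SU(m)$ with $m\ge3$. A $G$-structure is given by a pair $\Phi=(\omega,\Omega)$ with $\omega^m=c_m\Omega\wedge\bar\Omega$, where $c_m$ is a normalizing constant.
\end{enumerate}
In both cases the structure is torsion-free exactly when $d\Phi=0$; see \cite{Do06,Jo00}. An $H$-structure is an equivariant $G$-structure on a principal $H/G$-covering. Its forms take values in the associated flat bundles. The constructions below commute with the finite group $H/G$, so we suppress these coefficients.

A sequence of structures has \emph{bounded geometry} if there are orbifold charts, with bounded local groups and a uniform Lebesgue number, in which the structures, the inverse metrics and all of their derivatives are uniformly bounded. Put $\|\cdot\|_{(k)}=\|\cdot\|_{L^2}+\|\cdot\|_{C^{k,1/2}}$.

\begin{lem}\label{perturb}
Let $Z_i$ be compact connected orbifolds.
\begin{enumerate}
\item[(A)] Let $\Phi_i$ be $H$-structures of bounded geometry, and let $e_i$ be forms with $d(\Phi_i+e_i)=0$.
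\item[(B)] Let $\Phi_i=(\omega_i,\Omega_i)$ consist of K\"ahler forms of bounded geometry and holomorphic volume forms. Define $e_i$ by $c_m\Omega_i\wedge\bar\Omega_i=(1+e_i)\omega_i^m$.
\end{enumerate}
If $\|e_i\|_{(k)}\to0$ for all $k$, then for large $i$ there are torsion-free $H$-structures whose differences from $\Phi_i$ tend to zero in $C^k$, for all $k$. In case (B), the complex structure and $\Omega_i$ are unchanged.
\end{lem}

No bound on the volume or diameter of $Z_i$ is assumed.

\begin{proof}
We drop the index $i$. In each case we reduce to an equation
\begin{equation}\label{fix}
\eta=\mathcal L(e-Q(\eta)),
\end{equation}
where $\mathcal L$ is linear, and $Q$ is a smooth pointwise map that vanishes to second order at zero.

(A) The map $s\mapsto s\cdot\Phi$ is an isomorphism from the traceless symmetric endomorphisms to the anti-self-dual forms of degree $n/2$, with values in $\R^3$ if $n=4$. For $\eta=s\cdot\Phi$, write $\exp(s)\cdot\Phi=\Phi+\eta+Q(\eta)$. This is an $H$-structure, and it is closed if $d\eta=d(e-Q(\eta))$. Given a form $\chi$ of degree $n/2$, let $\chi'$ be its coexact part, and put $\mathcal L\chi=\chi'-*\chi'$. Then
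\[
*\mathcal L\chi=-\mathcal L\chi,\qquad d\mathcal L\chi=d\chi,\qquad \|\mathcal L\chi\|_2\le\sqrt2\,\|\chi\|_2 .
\]
So a solution of \eqref{fix} gives a torsion-free structure.

(B) Let $\bar e$ be the mean value of $e$. Replace $e$ by $(1+e)/(1+\bar e)-1$. This has mean zero, and its norms still tend to zero. Define $Q$ by $(\omega+\eta)^m=(1+\tr\eta+Q(\eta))\omega^m$. Given a function $\chi$, let $\mathcal L\chi=\ddb\varphi$, where $\tr\ddb\varphi=\chi-\bar\chi$. For an exact $(1,1)$-form $\eta$, Stokes' theorem shows that $\|\eta\|_2$ is a fixed multiple of $\|\tr\eta\|_2$, and that $Q(\eta)$ has mean zero. So $\mathcal L$ is uniformly bounded on $L^2$, and a solution of \eqref{fix} satisfies $(\omega+\eta)^m=(1+e)\omega^m$. Then $((1+\bar e)^{1/m}(\omega+\eta),\Omega)$ is torsion-free.

In both cases $(d+d^*)\mathcal L\chi$ is a pointwise linear function of $\nabla\chi$. In (A) this follows from anti-self-duality, and in (B) from the K\"ahler identities. Interior Schauder estimates and the $L^2$-bound give
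\[
\|\mathcal L\chi\|_{(k)}\le C_k\|\chi\|_{(k)},\qquad k\ge1,
\]
with $C_k$ independent of $i$. On a small ball we also have
\[
\|Q(\eta)-Q(\eta')\|_{(k)}\le C_k(\|\eta\|_{(k)}+\|\eta'\|_{(k)})\|\eta-\eta'\|_{(k)} .
\]
For each $k$ and all large $i$, the contraction principle solves \eqref{fix} with $\|\eta\|_{(k)}\le2C_k\|e\|_{(k)}$. The solution is unique in a small $\|\cdot\|_{(1)}$-ball, so it does not depend on $k$. It is smooth by elliptic regularity.
\end{proof}

\subsection{Gluing}\label{s:glue}

Suppose that the $Y_a$ carry compatible torsion-free $H$-structures $\Phi_a$ that induce the metrics $g_a$. Rescale the forms by the appropriate powers of $t_a$, and interpolate on the gluing annuli as we did for the metrics. Call the result $\Phi_i'$.

\begin{prop}\label{glue}
For large $i$ there is a torsion-free $H$-structure on $M_i'$ whose uniform distance from $\Phi_i'$, measured with $g_i'$, tends to zero.
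\end{prop}

\begin{proof}
Rotating $x$ and $y$ together, we can assume that the common value in each neck is the standard structure $\Phi_0$. In case (B) we pass to the charts of Lemma \ref{charts}. After rescaling, this alters each gluing map by a $C^1$-small amount. So the new glued manifolds are related to the old ones by diffeomorphisms that change $\Phi_i'$ and $g'_i$ by $o(1)$. The complex structures and holomorphic volume forms now match exactly. In both cases
\begin{equation}\label{decay}
\partial^k(\Phi_a-\Phi_0)=O(|y|^{-\tau-k})\quad\text{for some }\tau>n/2 .
\end{equation}
Indeed, we can take $\tau=n-1$ in case (A) and $\tau=n-2$ in case (B).

Order the vertices as $a_0=o,a_1,a_2,\dots$, so that for all $i$ the scales $s_j=t_{a_j}$ are nonincreasing in $j$. Parents precede their children. Let $Z^j$ be the compact orbifold obtained by gluing $Y_{a_0},\dots,Y_{a_j}$, with interpolated metric $g^{\prime j}$ and interpolated forms $\Phi^{\prime j}$. As $i$ varies, the metrics $s_j^{-2}g^{\prime j}$ have bounded geometry. We prove by induction on $j$ that $Z^j$ has a torsion-free $H$-structure $\Phi^j$ with
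\begin{equation}\label{induct}
\lim_{i\to\infty}\sup_{Z^j}s_j^k\,|\nabla^k(\Phi^j-\Phi^{\prime j})|=0\quad\text{for all }k,
\end{equation}
where the norm and connection are those of $g^{\prime j}$. In case (B) we also require that the complex structure and $\Omega$ be the glued ones. The case $j=0$ is trivial.

For the inductive step, let $a=a_j$ have parent $u$. Rescale so that $s_j=1$, and use the coordinate $y$ near $p_a\in Z^{j-1}$. Since $s_j\le s_{j-1}$ and $t_a/t_u\to0$, the induction hypothesis implies that $\Phi^{j-1}\to\Phi_0$ smoothly on each fixed ball in the $y$-coordinates.

Let $\mathcal A=\{\frac12<|y|<4\}$. In case (A), a closed form $\gamma$ of degree $n/2$ on $\mathcal A$ equals $d\beta$ for some $\beta$. In case (B), a closed real $(1,1)$-form $\gamma$ equals $\ddb\beta$, because $H^2(\mathcal A;\R)=0$ and, as $m\ge3$, $H^1(\mathcal A;\mathcal O)=0$ \cite{AG62}. Write $\mathsf d$ for $d$ or $\ddb$, respectively. There is an $l$ such that we can choose $\beta$ with
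\[
\|\beta\|_{C^{k+2}(\{1\le|y|\le2\})}\le C_k\|\gamma\|_{C^{k+l}(\mathcal A)}\quad\text{for all }k.
\]
In case (A) this follows from radial integration and Hodge theory on the sphere. In case (B), the open mapping theorem gives the $C^0$-bound on a larger annulus, and the Poisson equation for $\beta$ gives the rest. By averaging, we can make $\beta$ equivariant.

Apply the rescaled version of this to $R\mathcal A$, with $\gamma=\Phi_a-\Phi^{j-1}$ in case (A), and with $\gamma$ the difference of the K\"ahler forms in case (B). By \eqref{decay}, for fixed $R$ and $k$ the scale-invariant $C^k$-norm of $\gamma$ is at most $C_kR^{-\tau}+o(1)$ as $i\to\infty$. Let $R=R_i$ tend to infinity so slowly that $4R\le\sqrt{t_u/t_a}$ and that each of these norms is $O(R^{-\tau})$.

Let $\chi$ be a cutoff function of $|y|/R$ that is one for $|y|\le R$ and zero for $|y|\ge2R$. On $R\le|y|\le2R$, add $\mathsf d(\chi\beta)$ to $\Phi^{j-1}$, or to its K\"ahler form. This gives closed forms on $Z^j$ that equal $\Phi_a$ inside the annulus and $\Phi^{j-1}$ outside. On the annulus they are within $O(R^{-\tau})$ of $\Phi_0$, with all derivatives.

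In case (A), project pointwise onto the $GL(n,\R)$-orbit of $\Phi_0$ in the annulus, and let $e$ be the difference between the closed form and its projection. In case (B), define $e$ as in Lemma \ref{perturb}. In either case $e$ is supported in the annulus, and
\[
\|e\|_{C^k}=O(R^{-\tau}),\qquad \|e\|_{L^2}=O(R^{n/2-\tau}).
\]
These tend to zero.

The structure just constructed differs from $\Phi^{\prime j}$ by $o(1)$ in each $C^k$-norm. The two agree in the part of $Y_a$ bounded by $|y|=R$. For $R\le|y|\le2\sqrt{t_u/t_a}$, both are $\Phi_0+o(1)$. On the rest of $Z^j$ we use the induction hypothesis. In particular, the structure has bounded geometry. Lemma \ref{perturb} now gives $\Phi^j$ satisfying \eqref{induct}. The last value of $j$ gives the proposition.
\end{proof}

\subsection{End of the proof}

If the tree has one vertex then $M_i$ is diffeomorphic to $X$, and the metric of $X$ gives a contradiction for large $i$.

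Otherwise, Lemma \ref{group} allows us to apply Proposition \ref{glue} to the structures of Subsection \ref{s:bubbles}. Let $h_i$ be the resulting metric, transported to $M_i$. By Lemma \ref{model}, $e^{-\delta}g_i\le h_i\le e^{\delta}g_i$ for large $i$.

The group $H$ lifts to a subgroup of $\Spin(n)$ that fixes $\mathcal P$. So a torsion-free $H$-structure determines a spin structure with a nonzero parallel spinor field. The structures on the $Y_a$ were defined inside the given spin bundle, and they match there along the necks. The new structure is uniformly close to their interpolation, and hence homotopic to it. It therefore determines the given spin structure. This contradicts the choice of the $M_i$. \qed

\section{Proofs of Corollary \ref{index} and Theorem \ref{dich}}\label{sec3}

If $\alpha(M)\ne0$ then every metric on $M$ has a nonzero harmonic spinor field \cite{Hi74}. This gives Corollary \ref{index}.

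We turn to Theorem \ref{dich}. By \cite[Theorem 1.3(2)]{KL19}, there is a $C=C(n,v,\Lambda)$ such that $M$ admits a Ricci-flat metric if \eqref{class} holds, $|\pi_1(M)|\ge C$ and the Ricci curvature is small enough. So if the theorem is false, we can find manifolds $(M_i,g_i)$ satisfying \eqref{class} such that
\begin{itemize}
\item $|\Ric|\le\frac1i$ and $|\pi_1(M_i)|<C$,
\item $\tilde M_i$ is spin and $\alpha(\tilde M_i)\ne0$, but
\item $M_i$ admits no Ricci-flat metric.
\end{itemize}
The limit $X$ is a smooth Ricci-flat orbifold. Subsection \ref{s:tree} applies, apart from its last paragraph, and we identify all of the $M_i'$ with one manifold $M'$. The tree has more than one vertex, since otherwise $M'=X$ would be Ricci-flat.

The universal cover $\tilde M'$ induces a finite covering of the regular part of each $Y_a$. Its components complete to orbifold coverings of $Y_a$. For $a\ne o$, such a component is Ricci-flat with ALE ends. By the splitting theorem \cite{BZ94} it has only one end, so it is attached to exactly one component over the parent of $a$. As $\tilde M'$ is connected, the components form a tree with a single root $\tilde X$.

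We apply Subsections \ref{s:root}, \ref{s:bubbles} and \ref{s:group} to the harmonic spinor fields on $\tilde M_i$. The space $\mathcal P$ of parallel spinor fields on $\tilde X$ is nonzero and propagates through the lifted tree. Its annihilator is a compatible family of parallel subbundles of $\Lambda^2$. They contain the image of the curvature, and are modeled on the Lie algebra of a group $G$ as in Lemma \ref{group}.

For each orientation, $\tilde M'$ has a unique spin structure. Reversing the orientation does not change the spinor bundle as a bundle with connection and $\Lambda^2$-action. Hence the deck transformations preserve the subbundles, which descend to the $Y_a$. They define compatible torsion-free $N$-structures, where $N$ is the normalizer of $G$ in $O(n)$. The associated $N/G$-bundles are flat, and they glue to a flat bundle on $M'$. Its monodromy is finite, since $\pi_1(M')$ is finite. The structures therefore reduce compatibly to a compact group $H$ with identity component $G$. By Proposition \ref{glue}, $M'$ has a Ricci-flat metric. This is a contradiction. \qed

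\section{Proofs of Theorems \ref{gap}, \ref{rigid} and \ref{main}(2)}\label{sec4}

\subsection{The square of an eigenspinor}

Let $\Sigma$ be the complex spinor bundle, regarded as a real Euclidean bundle. On $\Sigma\otimes_\R\Sigma$, consider the twisted Dirac operator $\mathcal D=\sum_b(e_b\otimes1)\nabla_{e_b}$, where $\{e_b\}$ is an orthonormal frame.

The complexification of $\Sigma\otimes_\R\Sigma$ is a sum of four bundles. Each is an irreducible complex Clifford module tensored with the complex spinor bundle, which is isomorphic to its dual and to its conjugate. Such a bundle is the complexified Clifford algebra if $n$ is even, and one of its two summands if $n$ is odd. We can therefore view a section of $\Sigma\otimes_\R\Sigma$ as a $4$-tuple of complex differential forms of mixed degree. This identification is isometric and parallel, and it takes $\mathcal D$ to $d+d^*$.

\begin{lem}\label{square}
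Let $M$ be closed, with $S\ge0$. Suppose that $D\psi=\mu\psi$, with $\mu\ne0$ and $\psi\ne0$. Put $\Psi=\psi\otimes\psi$, and let $\Psi^\perp$ be its component orthogonal to the harmonic forms. Then
\[
\|\mathcal D\Psi\|_2\le\sqrt2\,|\mu|\,\|\Psi\|_2\qquad\text{and}\qquad\|\Psi^\perp\|_2\ge\tfrac1{\sqrt2}\|\Psi\|_2 .
\]
\end{lem}

\begin{proof}
We have $\mathcal D\Psi=\mu\Psi+\sum_be_b\psi\otimes\nabla_{e_b}\psi$. The spinors $\psi,e_1\psi,\dots,e_n\psi$ are orthogonal for the real inner product, and have equal lengths. Thus, pointwise,
\begin{equation}\label{pointwise}
\langle\mathcal D\Psi,\Psi\rangle=\mu|\psi|^4,\qquad|\mathcal D\Psi|^2=\mu^2|\psi|^4+|\psi|^2|\nabla\psi|^2 .
\end{equation}
The Lichnerowicz formula gives
\begin{equation}\label{lich}
\tfrac12\Delta|\psi|^2=|\nabla\psi|^2+\bigl(\tfrac S4-\mu^2\bigr)|\psi|^2 .
\end{equation}
Multiply by $|\psi|^2$ and integrate. The left side becomes nonpositive, so $\int|\psi|^2|\nabla\psi|^2\le\mu^2\int|\psi|^4$. With \eqref{pointwise}, this proves the first inequality. Since $\mathcal D\Psi$ is orthogonal to the harmonic forms,
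\[
|\mu|\,\|\Psi\|_2^2=\Bigl|\int\langle\mathcal D\Psi,\Psi^\perp\rangle\Bigr|\le\sqrt2\,|\mu|\,\|\Psi\|_2\|\Psi^\perp\|_2 .
\]
Dividing by $|\mu|$ proves the second.
\end{proof}

We also have $\sqrt\lambda\,\|\Psi^\perp\|_2\le\|\mathcal D\Psi\|_2$. The lemma gives $\sqrt{\lambda/2}\le\sqrt2\,|\mu|$, which is Theorem \ref{gap}. \qed

\subsection{Passing to the limit}

We now prove Theorem \ref{rigid}. Since $S\ge0$, a harmonic spinor field is parallel. So if the theorem is false, then along a subsequence there are $\psi_i$ and $\mu_i$ with
\begin{itemize}
\item $D\psi_i=\mu_i\psi_i$ and $\|\psi_i\|_2=1$, and
\item $\mu_i\ne0$ and $\mu_i\to0$.
\end{itemize}
By \cite{CC97}, the sequence does not collapse, the volumes converge, the singular set of $X$ has codimension at least two, and the convergence is $C^{1,\alpha}$ on compact subsets of $X_{reg}$. Equation \eqref{lich} gives $\|\nabla\psi_i\|_2\le|\mu_i|$ and, by Moser iteration, a uniform bound on $|\psi_i|$. Thus the forms $\Psi_i=\psi_i\otimes\psi_i$ are uniformly bounded, $\|\nabla\Psi_i\|_2\to0$, and $\|\Psi_i\|_2^2\ge1/\vol(M_i)$. We can assume that they converge in $L^2_{loc}(X_{reg})$ to a tuple of parallel forms.

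\begin{lem}\label{closed}
Let $\Theta_i$ be uniformly bounded $p$-forms on $M_i$ that converge in $L^2_{loc}(X_{reg})$ to a parallel form $\Theta$. Then the $L^2$-distance from $\Theta_i$ to the closed forms tends to zero.
\end{lem}

\begin{proof}
The case $p=0$ is clear, so let $p\ge1$. In both cases of the theorem, there are compactly supported functions $\chi:X_{reg}\to[0,1]$ for which $\|1-\chi\|_2+\|d\chi\|_2$ is arbitrarily small.

Suppose first that $X$ is a conifold. Since $\Theta$ is bounded and closed, radial integration from each singular point gives a bounded primitive near that point. After cutting off the primitives, we have $\Theta=\Theta_c+d\beta$, where $\Theta_c$ is closed with compact support, and $\beta$ and $d\beta$ are bounded. The form $\Theta_c+d(\chi\beta)$ is closed, has compact support and is $L^2$-close to $\Theta$. Transplant it to $M_i$ and extend it by zero. The volume of the rest of $M_i$ is small, so this proves the lemma.

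Now suppose that $X$ is an orbifold. In an orbifold chart, $\Theta$ is bounded and is parallel away from a set of codimension at least two. So it extends to a smooth parallel orbifold form. Choose an injective smooth map $f:X\to\R^N$, using invariant polynomials in the charts. The de Rham cohomology of $X$ is the \v Cech cohomology of the underlying space. By continuity of \v Cech cohomology, there are a closed form $\theta$ on a neighborhood $U$ of $f(X)$, and a smooth orbifold form $\beta$, with
\[
\Theta=f^*\theta+d\beta .
\]
After shrinking $U$, we can assume that $\theta$ is bounded.

Let $K\subset X_{reg}$ be a large compact set whose interior contains the support of $\chi$, and identify $K$ with its image in $M_i$. For large $i$, the map $f|_K$ is Lipschitz for the distance of $M_i$, with a constant independent of $K$ and $i$. Extend each coordinate, with the same Lipschitz constant, to get $f_i:M_i\to\R^N$. If $K$ is large enough then $f_i(M_i)\subset U$ for large $i$. The form
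\[
f_i^*\theta+d(\chi\beta)
\]
on $M_i$ is weakly closed. On $K$ it equals $\Theta-d((1-\chi)\beta)$. Off $K$ it is bounded independently of $K$ and $i$, and $M_i-K$ has small volume. Hence it is as $L^2$-close to $\Theta_i$ as we wish.
\end{proof}

Apply the lemma to the homogeneous components of $\Psi_i$ and of $*\Psi_i$. It follows that the coexact and exact parts of $\Psi_i$ both tend to zero in $L^2$. So $\|\Psi_i^\perp\|_2\to0$, which contradicts Lemma \ref{square}. This proves Theorem \ref{rigid}. \qed

If Theorem \ref{main}(2) were false, then by Subsection \ref{s:root} a sequence of counterexamples would subconverge to a smooth orbifold. This contradicts Theorem \ref{rigid}. \qed

\section{Proof of Theorem \ref{example}}\label{sec5}

Let $f_1,f_4,f_7,f_8$ be general homogeneous polynomials on $\C^4$, of the indicated degrees. Put
\[
X_s=\{w^2=f_4^2+f_1f_7+sf_8\}\subset\mathbb P(1,1,1,1,4).
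\]
For small $s\ne0$, this is a double cover of $\mathbb P^3$ branched along a smooth octic. It is a simply connected Calabi--Yau threefold with $b_2=1$. If $L$ is the hyperplane class then
\begin{equation}\label{numbers}
L^3=2,\qquad p_1\cdot L=-88,\qquad \chi(X_s)=-296 .
\end{equation}
The variety $X_0$ has $28$ nodes, at $w=f_1=f_4=f_7=0$. Blowing up the divisor $\{w=f_4,\ f_1=0\}$ gives a projective small resolution $\hat X$.

Consider the Ricci-flat K\"ahler metrics on $X_s$ in the class $L$, and those on $\hat X$ in classes tending to $L$. Both families converge to the same singular Ricci-flat metric on $X_0$. The convergence is in the Gromov--Hausdorff topology, and is smooth on compact subsets of the regular part \cite{To09,RZ11}. At each node this metric is asymptotic to a cone of volume density $16/27$ \cite{HS17}. In particular, $X_0$ is a conifold.

\subsection{The metrics}

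Fix a small neighborhood $U$ of one node. Let $M$ be the union of the part of $\hat X$ over $U$ and the part of $X_s$ outside $U$. On a collar of $\partial U$, the two $SU(3)$-structures converge smoothly to the same limit, after we adjust the phases of the volume forms. Interpolate between them on the collar. We obtain metrics $g_i$ on $M$ with $|\Ric|\to0$, and unit spinor fields whose covariant derivatives tend uniformly to zero. The metrics converge to $X_0$. After one fixed rescaling, this proves (2) and all of (1) except for the $L^p$-bound.

It is enough to prove that bound for the two Ricci-flat families. Since $16/27>0.55$, volume convergence and volume comparison give an $r_0>0$ such that, far enough out in the families, all balls of radius at most $r_0$ have volume ratio greater than $0.55$.

Suppose that a blowup limit is a cone that splits off a line. By \cite{CCT02}, it splits off $\C$ and has singular set of codimension at least four. So it is $\C\times\C^2/\Gamma$, and the volume bound makes $\Gamma$ trivial. By compactness and the $\eps$-regularity theorem of \cite{An90}, if a ball of radius $r\le r_0$ is close enough to the corresponding ball in a cone that splits off a line, then $|\Rm|\le Cr^{-2}$ at its center. Quantitative stratification \cite{CN13} now gives $\vol\{|\Rm|>r^{-2}\}\le C_\eta r^{6-\eta}$ for every $\eta>0$. Thus $\int|\Rm|^p$ is bounded for $p<3$.

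\subsection{The topology}

The manifold $M$ is obtained from $X_s$ by surgery on a vanishing $3$-sphere. So it is simply connected and $\chi(M)=-294$. The period of the holomorphic volume form on this sphere is $cs+o(s)$, with $c\ne0$. Hence the sphere is nontrivial in rational homology, and $b_2(M)=1$. A general hyperplane section avoids $U$. It defines a class $L\in H^2(M;\Z)$ that satisfies the first two equations in \eqref{numbers}. As $L^3=2$, this class is a generator.

Suppose that some metric on $M$ has a nonzero parallel spinor field. Since $M$ is closed, simply connected and six-dimensional, the holonomy group is $SU(3)$. So $M$ is a projective Calabi--Yau threefold. Let $L'=\pm L$ be the ample generator. In the complex orientation we have $(L')^3=2$ and $c_2\cdot L'=44$. By Riemann--Roch and Kodaira vanishing,
\[
h^0(L')=\tfrac26+\tfrac{44}{12}=4 .
\]
The $\Delta$-genus $3+(L')^3-h^0(L')$ is therefore one. By Fujita's classification, a polarized threefold of degree two and $\Delta$-genus one is a double cover of $\mathbb P^3$ with smooth branch locus; see \cite{Fu90} and \cite[Theorem 5.1]{Og91}. The canonical bundle is trivial, so the branch locus is an octic and $\chi(M)=-296$. This contradiction proves (3).

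If (4) were false, then some sequence of Ricci-flat metrics on $M$ would converge to $X_0$. The regular part of $X_0$ is diffeomorphic to the complement of finitely many $3$-spheres in $X_s$, so it is simply connected. Its parallel spinor field therefore belongs to the induced spin structure. By Theorem \ref{rigid}, the Ricci-flat metrics would eventually have parallel spinor fields. This contradicts (3). \qed

\small
\begin{thebibliography}{AKWW19}

\bibitem[AKWW19]{AKWW19} B. Ammann, K. Kr\"oncke, H. Weiss and F. Witt, Holonomy rigidity for Ricci-flat metrics, Math. Z. 291 (2019), 303--311.

\bibitem[AS07]{AS07} B. Ammann and C. Sprouse, Manifolds with small Dirac eigenvalues are nilmanifolds, Ann. Global Anal. Geom. 31 (2007), 409--425.

\bibitem[An90]{An90} M. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, Invent. Math. 102 (1990), 429--445.

\bibitem[An90b]{An90b} M. Anderson, On the topology of complete manifolds of non-negative Ricci curvature, Topology 29 (1990), 41--55.

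\bibitem[AC91]{AC91} M. Anderson and J. Cheeger, Diffeomorphism finiteness for manifolds with Ricci curvature and $L^{n/2}$-norm of curvature bounded, Geom. Funct. Anal. 1 (1991), 231--252.

\bibitem[AG62]{AG62} A. Andreotti and H. Grauert, Th\'eor\`emes de finitude pour la cohomologie des espaces complexes, Bull. Soc. Math. France 90 (1962), 193--259.

\bibitem[Ba90]{Ba90} S. Bando, Bubbling out of Einstein manifolds, Tohoku Math. J. 42 (1990), 205--216 and 587--588.

\bibitem[BKN89]{BKN89} S. Bando, A. Kasue and H. Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, Invent. Math. 97 (1989), 313--349.

\bibitem[Bi13]{Bi13} O. Biquard, D\'esingularisation de m\'etriques d'Einstein I, Invent. Math. 192 (2013), 197--252.

\bibitem[BZ94]{BZ94} J. Borzellino and S.-H. Zhu, The splitting theorem for orbifolds, Illinois J. Math. 38 (1994), 679--691.

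\bibitem[BK17]{BK17} S. Brendle and N. Kapouleas, Gluing Eguchi--Hanson metrics and a question of Page, Comm. Pure Appl. Math. 70 (2017), 1366--1401.

\bibitem[CC97]{CC97} J. Cheeger and T. Colding, On the structure of spaces with Ricci curvature bounded below I, J. Differential Geom. 46 (1997), 406--480.

\bibitem[CCT02]{CCT02} J. Cheeger, T. Colding and G. Tian, On the singularities of spaces with bounded Ricci curvature, Geom. Funct. Anal. 12 (2002), 873--914.

\bibitem[CN13]{CN13} J. Cheeger and A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, Invent. Math. 191 (2013), 321--339.

\bibitem[CN15]{CN15} J. Cheeger and A. Naber, Regularity of Einstein manifolds and the codimension 4 conjecture, Ann. of Math. 182 (2015), 1093--1165.

\bibitem[CPY24]{CPY24} T. Collins, S. Picard and S.-T. Yau, Stability of the tangent bundle through conifold transitions, Comm. Pure Appl. Math. 77 (2024), 284--371.

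\bibitem[DWW05]{DWW05} X. Dai, X. Wang and G. Wei, On the stability of Riemannian manifold with parallel spinors, Invent. Math. 161 (2005), 151--176.

\bibitem[Do06]{Do06} S. Donaldson, Two-forms on four-manifolds and elliptic equations, in \emph{Inspired by S. S. Chern}, World Scientific, 2006, 153--172.

\bibitem[Fu90]{Fu90} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.

\bibitem[Gr78]{Gr78} M. Gromov, Almost flat manifolds, J. Differential Geom. 13 (1978), 231--241.

\bibitem[GL80]{GL80} M. Gromov and H. B. Lawson, The classification of simply connected manifolds of positive scalar curvature, Ann. of Math. 111 (1980), 423--434.

\bibitem[HL16]{HL16} H.-J. Hein and C. LeBrun, Mass in K\"ahler geometry, Comm. Math. Phys. 347 (2016), 183--221.

\bibitem[HS17]{HS17} H.-J. Hein and S. Sun, Calabi--Yau manifolds with isolated conical singularities, Publ. Math. IH\'ES 126 (2017), 73--130.

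\bibitem[Hi74]{Hi74} N. Hitchin, Harmonic spinors, Adv. Math. 14 (1974), 1--55.

\bibitem[Jo00]{Jo00} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford Univ. Press, 2000.

\bibitem[KL19]{KL19} V. Kapovitch and J. Lott, On noncollapsed almost Ricci-flat 4-manifolds, Amer. J. Math. 141 (2019), 737--755.

\bibitem[Lo00]{Lo00} J. Lott, $\hat A$-genus and collapsing, J. Geom. Anal. 10 (2000), 529--543.

\bibitem[Na90]{Na90} H. Nakajima, Self-duality of ALE Ricci-flat 4-manifolds and positive mass theorem, Adv. Stud. Pure Math. 18-I (1990), 385--396.

\bibitem[Og91]{Og91} K. Oguiso, On polarized Calabi--Yau 3-folds, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 38 (1991), 395--429.

\bibitem[Oz22]{Oz22} T. Ozuch, Noncollapsed degeneration of Einstein 4-manifolds II, Geom. Topol. 26 (2022), 1529--1634.

\bibitem[RZ11]{RZ11} X. Rong and Y. Zhang, Continuity of extremal transitions and flops for Calabi--Yau manifolds, J. Differential Geom. 89 (2011), 233--269.

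\bibitem[St92]{St92} S. Stolz, Simply connected manifolds of positive scalar curvature, Ann. of Math. 136 (1992), 511--540.

\bibitem[To09]{To09} V. Tosatti, Limits of Calabi--Yau metrics when the K\"ahler class degenerates, J. Eur. Math. Soc. 11 (2009), 755--776.

\bibitem[Wa89]{Wa89} M. Wang, Parallel spinors and parallel forms, Ann. Global Anal. Geom. 7 (1989), 59--68.

\bibitem[Wa91]{Wa91} M. Wang, Preserving parallel spinors under metric deformations, Indiana Univ. Math. J. 40 (1991), 815--844.

\end{thebibliography}

\end{document}
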